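\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{A short proof of Jang's theorem on two-torsion in the grope filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang proved that for each $n\ge2$ the quotient $\cG_{n+2}/\cG_{n+2.5}$ of the grope filtration of the knot concordance group contains $\Z_2^\infty$, generated by $(n)$-solvable knots with vanishing PTFA $L^2$-signature obstructions. We give a simpler proof. It uses only the classical Blanchfield form, a single prime, and a one-parameter family of knots. The two mirror halves of our amphichiral knots are told apart by the fact that $r^2-5s^2=-3$ has no rational solution.
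\end{abstract}

\maketitle

\section{Introduction}

An oriented knot in $S^3$ is \emph{slice} if it bounds a locally flat disk in $D^4$. Knots modulo slice knots form the \emph{knot concordance group} $\cC$ under connected sum. The inverse of $K$ is its reversed mirror image $-K$. A \emph{negative amphichiral} knot, meaning one with $K\cong-K$, therefore has order at most two.

Cochran, Orr, and Teichner \cite{COT03} filtered $\cC$ by the subgroups $\cG_h$ of knots bounding gropes of height $h$ in $D^4$, and by the subgroups $\cF_h$ of $(h)$-solvable knots. They proved that $\cG_{h+2}\subset\cF_h$ for every half integer $h\ge0$ \cite[Theorem~8.11]{COT03}. Livingston \cite{Liv99} found infinitely many algebraically slice knots of order two. Building on his examples, Cochran, Harvey, and Leidy \cite{CHL11} embedded $\Z_2^\infty$ in $\cF_n/\cF_{n.5}$ for all $n\ge2$. Jang \cite{Jan15} did the same for the grope filtration, with knots that $L^2$-signatures over poly-torsion-free-abelian (PTFA) groups do not detect. The purpose of this paper is to reprove the main theorem of \cite{Jan15}, in the following form.

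\begin{maintheorem}[Jang]\label{thm:main}
For each integer $n\ge2$ there is an infinite family of negative amphichiral knots with these properties.
\begin{enumerate}
\item Each member bounds a grope of height $n+2$ in $D^4$.
\item Each member is $(n)$-solvable with vanishing PTFA $L^2$-signature obstructions.
\item No connected sum of one or more distinct members is $(n.5)$-solvable.
\end{enumerate}
Hence the family generates a subgroup isomorphic to $\Z_2^\infty$ in $\cG_{n+2}/\cG_{n+2.5}$ and in $\cF_n/\cF_{n.5}$.
\end{maintheorem}

The constructions are smooth and the obstructions are topological, so the theorem holds in both categories. We do not treat the further results of \cite{Jan15}, which concern the primary decomposition and the comparison with the knots of \cite{CHL11}.

\subsubsection*{The simplifications}
As in \cite{Liv99,CHL11,Jan15}, we infect an amphichiral knot along two curves $\alpha$ and $\beta$ which the symmetry exchanges. The two infections contribute opposite signatures, so one needs a representation that sees only one of them. Our proof differs from Jang's in three main respects.

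First, in \cite{CHL11,Jan15} the two curves span the same rational Alexander submodule. The infections are separated one level deeper, by a noncommutative localization designed for the purpose. We choose the curves so that no class $\alpha-f(t)\beta$ is isotropic for the Blanchfield form (Lemma~\ref{lem:seed}). Then we can simply divide the Alexander module by $\beta$.

Second, we show that the remaining infection curves survive by one intersection count in the given $(n.5)$-solution (Lemma~\ref{lem:isotropic}). This replaces the tower of cobordisms, the theory of $(k)$-bordisms, and the higher-order Blanchfield forms.

Third, we do not prove linear independence directly. A countably infinite group of exponent two is $\Z_2^\infty$, so it is enough to find infinitely many \emph{distinct} classes. The multiples of one infection knot and the prime $2$ suffice for this. No sequence of primes with matching signature functions is needed.

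\subsubsection*{The tools used}
Like Jang, we rely on Cha's amenable signature theorem and on the Cheeger--Gromov bound. The strategy of making the mirror half die first comes from \cite{CHL11}. Ending a derived series with a mod $p$ step, and cancelling a signature integral by cabling, are ideas of Cha \cite{Cha14a}. Lemma~\ref{lem:isotropic} is an elementary variant of \cite[Theorem~4.4]{COT03} and \cite[Theorem~6.3]{CHL09}. Induction along curves with nonzero Blanchfield self-pairing appears in \cite{CHL09,Cha14a,CK24}, and Davis \cite{Dav11} uses anisotropy conditions for another purpose. Our grope construction follows the method of \cite{CT07,Hor10,Cha14b,CHP17,CMP21}, and we include its proof.

Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:construction} constructs the knots and establishes (1) and (2). Section~\ref{sec:proof} establishes (3).

\section{Preliminaries on solutions and $\rho$-invariants}\label{sec:prelim}

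We write $X(K)$ for the exterior of a knot $K$, $M(K)$ for its zero surgery, and $\sigma_K$ for its Levine--Tristram signature function. A knot is $(h)$-solvable if $M(K)$ bounds a compact $4$-manifold $W$ called an \emph{$(h)$-solution} \cite[Section~8]{COT03}. An $(n.5)$-solution is an $(n)$-solution, and an $(n)$-solution with $\pi=\pi_1(W)$ has the following properties.
\begin{enumerate}
\item[(S1)] The map $H_1(M(K))\to H_1(W)$ is an isomorphism.
\item[(S2)] There are $e_1,\dots,e_{2r}\in H_2(W;\Z[\pi/\pi^{(n)}])$, with $2r=b_2(W)$, whose equivariant intersection matrix has the form $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$.
\end{enumerate}

A group $\Gamma$ is \emph{PTFA} if it has a finite subnormal series with torsion-free abelian quotients. We need two facts about its group ring.

\begin{lemma}[{\cite{Str74}, \cite[Section~2]{COT03}, \cite[Sections~2.1 and 5.1]{Cha14a}}]\label{lem:strebel}
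Let $\Gamma$ be PTFA and let $\FF$ be $\Q$ or $\Z_2$. Then $\FF\Gamma$ is an Ore domain. A square matrix over $\FF\Gamma$ whose augmentation is invertible over $\FF$ defines an injective map, and so is invertible over the skew field of fractions.
\end{lemma}

Let $M$ be a closed oriented $3$-manifold and $\phi\colon\pi_1(M)\to G$ a homomorphism. The \emph{von Neumann $\rho$-invariant} $\rho(M,\phi)$ is a real number. When $(M,\phi)$ bounds a $4$-manifold over $G$, it equals the $L^2$-signature of that manifold minus the ordinary signature.

\begin{theorem}[{\cite[Theorems~1.2 and 1.3]{Cha14a}, \cite[Lemma~6.8]{CO12}}]\label{thm:cha}
Let $\phi\colon\pi_1(M(K))\to G$ be a homomorphism, where $G$ has a finite subnormal series whose quotients are abelian with no odd torsion. Then $\rho(M(K),\phi)=0$ in each of the following cases.
\begin{enumerate}
\item The map $\phi$ extends over the exterior of a slice disk for $K$.
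\item The map $\phi$ extends over an $(n.5)$-solution for $K$, the image of a meridian has infinite order, and $G^{(n+1)}=1$.
\end{enumerate}
\end{theorem}

\begin{definition}[{\cite[Definition~4.7]{Cha14a}}]
A knot $K$ is \emph{$(n)$-solvable with vanishing PTFA $L^2$-signature obstructions} if it has an $(n)$-solution $W$ such that $\rho(M(K),\phi)=0$ whenever $\phi$ has PTFA target and extends over $W$.
\end{definition}

\begin{theorem}[\cite{CG85}]\label{thm:CG}
Each closed oriented $3$-manifold $M$ has a constant $C_M$ with $|\rho(M,\phi)|\le C_M$ for all $\phi$.
\end{theorem}

\begin{lemma}[{\cite[Proposition~5.1]{COT04}, \cite[Corollary~4.3]{Fri05}}]\label{lem:abelian}
Suppose that a homomorphism $\phi$ on $\pi_1(M(J))$ has cyclic image of order $d\le\infty$. Then $\rho(M(J),\phi)$ is the average of $\sigma_J$ over the $d$-th roots of unity if $d<\infty$, and over $S^1$ if $d=\infty$.
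\end{lemma}

The last tool is the usual satellite formula (compare \cite[Lemmas~2.3 and 2.4]{CHL09}). We prove it because our groups have torsion.

\begin{lemma}\label{lem:satellite}
Suppose that $X(J)\subset M$ and that $\phi\colon\pi_1(M)\to G$ has abelian image on $\pi_1(X(J))$. Form $M_0$ by replacing $X(J)$ with a solid torus $Y$ in which the longitude of $J$ bounds a disk. Then $\phi$ induces homomorphisms $\phi_0$ on $\pi_1(M_0)$ and $\phi_J$ on $\pi_1(M(J))$, and
\[\rho(M,\phi)=\rho(M_0,\phi_0)+\rho(M(J),\phi_J).\]
\end{lemma}

\begin{proof}
Glue $M_0\times[0,1]$ to $M(J)\times[0,1]$ by identifying $Y$ with the surgery solid torus at level $1$. The result $C$ is a cobordism from $M_0\sqcup M(J)$ to $M$. Since $\phi$ kills the longitude of $J$, it extends over $C\simeq M\cup Y$.

The coefficient system on $M(J)$ is pulled back by a map $M(J)\to S^1$ which is a homotopy equivalence on $Y$. So $H_1(Y)\to H_1(M(J))$ is injective, with coefficients in $\Q$ or in the von Neumann algebra of $G$. By Mayer--Vietoris, $H_2(C)$ comes from $\partial C$ in both cases. Hence both signatures of $C$ vanish.
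\end{proof}

\section{Construction of amphichiral knots bounding gropes}\label{sec:construction}

\subsection{Infection and gropes}

In this paper an \emph{axis} for $K$ is an oriented curve $\eta\subset X(K)$ which is unknotted in $S^3$ and has linking number zero with $K$. To \emph{infect} $K$ by a knot $J$, replace a tubular neighborhood of $\eta$ with $X(J)$. The meridian of $J$ is glued to the longitude of $\eta$, and the longitude of $J$ to the reversed meridian of $\eta$. The resulting knot $K_\eta(J)$ is the satellite of $J$ with pattern $K\subset X(\eta)$. Its concordance class depends on $J$ only through that of $J$. Two axes forming an unlink can be infected together, or one after the other.

Our gropes are symmetric and framed. Thus a grope has a neighborhood $N\times[-1,1]$, where $N$ is a thickening of the standard model in $\mathbb{R}^3$. Its bottom surface is the \emph{base}. \emph{Caps} are immersed disks, bounded by a symplectic basis of the top stage, over which the product neighborhood extends as an immersion. Their interiors may cross one another and the grope. Caps always exist in $D^4$, because $D^4$ is simply connected and framings can be corrected by boundary twisting \cite[Section~1.3]{FQ90}.

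\begin{proposition}\label{prop:grope}
Let $\eta$ be an axis for $K$. If $J$ bounds a grope of integer height $h\ge2$, then $K_\eta(J)\equiv K$ modulo $\cG_{h+1}$.
\end{proposition}

\begin{proof}
After replacing $K$ by $K\cs-K$, we may assume that $K$ bounds a smooth disk $D$ in $D^4$. We must then find a grope of height $h+1$ for $K_\eta(J)$.

Write $D^4=D^2\times D^2$ with $X(\eta)=S^1\times D^2$. By transversality and an isotopy, there is a small disk $B$ in the first factor with
\[D\cap(B\times D^2)=B\times\{(0,s_1),\dots,(0,s_l)\}.\]
Choose a grope of height $h$ for $J$, with base $\Sigma$, and choose caps for it. The product neighborhood gives a tubular neighborhood $\Sigma\times D^2$ whose last coordinate is the factor $[-1,1]$. The interiors of the caps cross it in fibers $\{*\}\times D^2$.

Identify a collar of $\partial\Sigma$ with $D^2\smallsetminus B$, and let $\Sigma'$ be the rest of $\Sigma$. Over the collar place $D\smallsetminus(B\times D^2)$, and over $\Sigma'$ place the surfaces $\Sigma'\times\{(0,s_i)\}$. They form a connected orientable surface $\widehat\Sigma\subset\Sigma\times D^2$ bounded by $K_\eta(J)$. To the $i$-th copy of $\Sigma'$ attach the parallel copy, at level $s_i$, of the upper stages and the caps. We obtain a grope of height $h$ with base $\widehat\Sigma$, together with caps. The projection $\widehat\Sigma\to\Sigma$ has degree zero, since $\eta$ has linking number zero with $K$. So each fiber, and therefore each cap, meets $\widehat\Sigma$ algebraically zero times.

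Next push all intersections of the caps down to the base by finger moves \cite[Section~2.5]{FQ90}. The caps become disjoint and embedded, they remain framed, and their interiors meet the grope only in $\widehat\Sigma$. New intersections arise in pairs of opposite sign, so the algebraic count for each cap is still zero.

Pair the points of opposite sign on each cap, and join the pairs by disjoint arcs in $\widehat\Sigma$. The arcs can avoid the attaching curves of the second stage, whose complement is connected. Tube the caps along these arcs. This gives disjoint embedded orientable surfaces whose interiors miss the grope. Each is homologous to its cap relative to a boundary collar, so it has the same relative Euler number and is framed. These surfaces form stage $h+1$.
\end{proof}

\subsection{Two seed knots}\label{sub:seed}

Let $\FF$ be $\Z$, $\Q$ or $\Z_2$, and put $\Lambda=\FF[t^{\pm1}]$. The Alexander module $A_\FF(K)=H_1(X(K);\Lambda)=A_\Z(K)\otimes\FF$ is annihilated by the Alexander polynomial $\Delta$, which is nonzero in $\Lambda$. It carries the Blanchfield form \cite{Bla57}, obtained from the nonsingular integral form by tensoring with $\FF$. We write $q_\FF(x)$ for the self-pairing of $x$. To compute it, represent $x$ by cycles $z$ and $z'$ in the infinite cyclic cover with disjoint projections, and choose a $2$-chain $d$ with $\partial d=\Delta z$. Then
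\begin{equation}\label{eq:blanchfield}
q_\FF(x)=\frac1\Delta\sum_{i\in\Z}(d\cdot t^iz')\,t^i\pmod\Lambda.
\end{equation}

Connected sum of knots corresponds to orthogonal sum of forms. Infection along an axis preserves the module, the form, and the classes of curves outside the infected region. Indeed, in the cover it only replaces solid tori by knot exteriors, and meridian disks by Seifert surfaces.

Every class in $A_\Z(K)$ is represented by a lift of an axis. To see this, represent it by an element of the commutator subgroup of the knot group, written as a product of conjugates of a meridian and its inverse. Join the corresponding meridian disks to a small disk at the base point by thin bands. The result is an embedded disk, arbitrarily close to a tree, whose boundary is the required axis.

Let $E$ be the figure-eight knot. It is negative amphichiral, and $A_\Z(E)=\Z[t^{\pm1}]/(\delta)$ with $\delta=t^2-3t+1$. Fix an axis $\eta$ representing a generator. By nonsingularity, $q_\Z(\eta)=g/\delta$ with $g$ invertible modulo $\delta$. As $\delta$ is not a unit over $\Q$ or over $\Z_2$,
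\begin{equation}\label{eq:eta}
q_\Q(\eta)\ne0\quad\text{and}\quad q_{\Z_2}(\eta)\ne0.
\end{equation}
The first seed is the slice knot $R=E\cs E$, with $\eta$ in its first summand. The next lemma supplies the second seed.

\begin{lemma}\label{lem:seed}
The knot $S=E\cs E\cs E$ is carried to its reverse by an orientation-reversing involution $\tau$ of $S^3$ with the following property. There are axes $\alpha$ and $\beta=\tau(\alpha)$ for $S$ which form an unlink and satisfy
\[q_\Q(\alpha-f\beta)\ne0\qquad\text{for all } f\in\Q[t^{\pm1}].\]
\end{lemma}

\begin{proof}
The figure-eight knot is carried to its reverse by an orientation-reversing involution $\tau$ with two fixed points \cite{Kaw79}. Take a small ball on $E$ disjoint from its image. Tie a copy of $E$ in this ball, and tie the image of that copy in the image ball. This gives a symmetric model of $S$ and an orthogonal decomposition
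\[A_\Q(S)=A_0\oplus A_1\oplus A_{-1},\]
where $A_0$ belongs to the original knot and $A_{\pm1}$ to the two balls.

Since $\tau$ reverses both $S^3$ and $S$, it preserves the homology class of the meridian. A lift of $\tau$ to the infinite cyclic cover therefore commutes with $t$ and reverses orientation. It induces a module automorphism with $\tau A_i=A_{-i}$ and $q_\Q\circ\tau=-q_\Q$.

Let $x\in A_0$ and $y\in A_1$ be the copies of $\eta$, so that $b:=q_\Q(x)=q_\Q(y)\ne0$. Represent $x+y$ by an axis $\alpha$ bounding a disk near a tree, as above. By general position the tree is disjoint from its image under $\tau$. Hence $\alpha$ and $\beta=\tau(\alpha)$ bound disjoint disks.

Each $A_i$ is one-dimensional over the field $\Q[t^{\pm1}]/(\delta)=\Q(\sqrt5)$, on which $t\mapsto t^{-1}$ is Galois conjugation. Thus $q_\Q(fv)=\Nm(f)\,q_\Q(v)$, where $\Nm$ is the field norm. In particular $\tau x=ux$ with $\Nm(u)=-1$. From the orthogonal decomposition
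\[\alpha-f\beta=(1-fu)x+y-f\tau y\]
we get
\[q_\Q(\alpha-f\beta)=\bigl(\Nm(1-fu)+1-\Nm(f)\bigr)b=\bigl(\Nm(1-fu)+1+\Nm(fu)\bigr)b.\]
Write $2fu=1+r+s\sqrt5$ with $r,s\in\Q$. The coefficient of $b$ is then $\frac12(r^2-5s^2+3)$. If it were zero, we would have integers $i,j,k$ without common factor such that $i^2+3j^2=5k^2$. But $-3$ is not a square modulo $5$. So $5$ would divide $i$ and $j$, and then also $k$.
\end{proof}

\subsection{The iterated infection}

Let $T$ be the trefoil with $\sigma_T(-1)=2$. Its $(2,1)$-cable $T'$ has $\sigma_{T'}(\omega)=\sigma_T(\omega^2)$ \cite{Lit79}. Let $J$ be the sum of two copies of $T\cs-T'$. Then
\begin{equation}\label{eq:J}
\operatorname{Arf}(J)=0,\qquad\int_{S^1}\sigma_J=0,\qquad\sigma_J(-1)=4.
\end{equation}
Fix $n\ge2$. For $m\ge0$ let $mJ$ be the sum of $m$ copies of $J$, and define
\[J_m^0=mJ,\qquad J_m^k=R_\eta(J_m^{k-1}),\qquad K_m=S_{\alpha,\beta}(J_m^{n-1},-J_m^{n-1})\cs E.\]
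The family in Theorem~\ref{thm:main} will be a subsequence of the $K_m$.

\begin{proposition}\label{prop:basic}
Each $K_m$ is negative amphichiral and bounds a grope of height $n+2$. The knot $K_0$ is slice.
\end{proposition}

\begin{proof}
The involution $\tau$ extends over the infected sphere by exchanging the two inserted exteriors. So the first summand of $K_m$ is negative amphichiral, as is $E$.

A knot with zero Arf invariant bounds a grope of height $2$ \cite[Remark~8.14]{COT03}. Since $R$ is slice, Proposition~\ref{prop:grope} gives $J_m^k\in\cG_{k+2}$ by induction. Two more applications show that $K_m$ is congruent modulo $\cG_{n+2}$ to the slice knot $S\cs E$. If $m=0$, then every $J_0^k$ is slice, and so $K_0$ is concordant to $S\cs E$.
\end{proof}

The exterior $X_0=X_0'=X(K_m)$ contains two nested sequences
\[X_1\supset\dots\supset X_n\quad\text{and}\quad X_1'\supset\dots\supset X_n',\]
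where $X_k=X(J_m^{n-k})$ and $X_k'$ is its mirror copy. Let $\mu_k$ and $\mu_k'$ be the meridians of these exteriors. Thus $\mu_1$ and $\mu_1'$ are parallels of $\alpha$ and $\beta$, and $\mu_{k+1}\subset X_k$ is a parallel of $\eta$ for $k\ge1$. Replacing $X_n$ and $X_n'$ by solid tori, as in Lemma~\ref{lem:satellite}, turns $X(K_m)$ into $X(K_0)$.

\begin{lemma}\label{lem:nested}
Consider a homomorphism from $\pi_1(X_0)$ to a group with a normal subgroup $H$. If $\mu_k$ maps into $H$, then so does $\pi_1(X_k)$. If moreover $k<n$, then $\mu_{k+1}$ maps into $[H,H]$. The same holds for the primed sequence.
\end{lemma}

\begin{proof}
The meridian $\mu_k$ normally generates $\pi_1(X_k)$, and $\mu_{k+1}$ is null-homologous in $X_k$.
\end{proof}

\subsection{Vanishing of the PTFA obstructions}

\begin{proposition}\label{prop:PTFA}
Each $K_m$ is $(n)$-solvable with vanishing PTFA $L^2$-signature obstructions.
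\end{proposition}

\begin{proof}
We use the construction of \cite[Proposition~3.1]{COT04} and \cite[Proposition~4.4]{Cha14a}. As shown there, a knot with zero Arf invariant has a $(0)$-solution whose fundamental group is $\Z$. Let $V$ be such a solution for $mJ$, and let $Z$ be a slice disk exterior for $K_0$. Glue $V$ and $-V$ to $Z$, identifying their surgery solid tori with the two solid tori in $M(K_0)$ that replace $X_n$ and $X_n'$. The result $W$ has boundary $M(K_m)$.

By Mayer--Vietoris, $H_1(W)\cong\Z$ is generated by a meridian and $H_2(W)=H_2(V)\oplus H_2(-V)$. The groups $\pi_1(\pm V)$ are generated by $\mu_n$ and $\mu_n'$, which lie in $\pi_1(W)^{(n)}$ by Lemma~\ref{lem:nested}. So the surfaces that make $\pm V$ into $(0)$-solutions make $W$ into an $(n)$-solution.

Let $\phi$ map $\pi_1(W)$ to a PTFA group. Its images on $\pi_1(\pm V)$ are trivial or infinite cyclic. Lemma~\ref{lem:satellite} expresses $\rho(M(K_m),\phi)$ as a sum of $\rho$-invariants of $M(K_0)$, $M(mJ)$ and $M(-mJ)$. The first vanishes by Theorem~\ref{thm:cha}(1), because its homomorphism extends over $Z$. The other two vanish by Lemma~\ref{lem:abelian} and \eqref{eq:J}.
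\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Reduction to the survival of one meridian}

\begin{proposition}\label{prop:finite}
For any knot $L$, there are only finitely many $m$ such that $K_m\cs L$ is $(n.5)$-solvable.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:finite}]
Taking $L=-K_l$ shows that only finitely many $K_m$ have the same class as $K_l$ in $\cC/\cF_{n.5}$. So the $K_m$ represent infinitely many classes. These have order at most two, and hence span an infinite-dimensional vector space over $\Z_2$. Choose a subsequence of the $K_m$ whose classes form a basis. It satisfies (3), and it satisfies (1) and (2) by Propositions~\ref{prop:basic} and~\ref{prop:PTFA}. The last assertion follows from $\cG_{n+2.5}\subset\cF_{n.5}$.
\end{proof}

To prove the proposition, let $W$ be an $(n.5)$-solution for $K_m\cs L$, and put $\pi=\pi_1(W)$. Note that $X_0\subset X(K_m\cs L)\subset\partial W$ and that $\mu_0$ generates $H_1(W)$. Set $\cP_0=\pi$ and $\cP_1=[\pi,\pi]$, so that $H_1(\cP_1;\Q)=H_1(W;\Q[t^{\pm1}])$. Continue the series by
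\begin{align*}
\cP_2&=\ker\bigl(\cP_1\to H_1(\cP_1;\Q)\big/\,\Q[t^{\pm1}]\mu_1'\bigr),\\
\cP_{k+1}&=\ker\bigl(\cP_k\to H_1(\cP_k;\Q)\bigr)\qquad(2\le k<n),\\
\cP_{n+1}&=\ker\bigl(\cP_n\to H_1(\cP_n;\Z_2)\bigr).
\end{align*}
These subgroups are normal in $\pi$. The quotient $\cP_k/\cP_{k+1}$ is torsion-free abelian for $k<n$, and is a vector space over $\Z_2$ for $k=n$. We have $\mu_1\in\cP_1$, and $\mu_1'\in\cP_2$ by definition. Lemma~\ref{lem:nested} shows that the mirror meridians stay one step ahead:
\begin{equation}\label{eq:depth}
\mu_k\in\cP_k\quad\text{and}\quad\mu_k'\in\cP_{k+1}\qquad(1\le k\le n).
\end{equation}
The next lemma is proved in Subsection~\ref{sub:survival}.

\begin{lemma}\label{lem:survival}
For $1\le k\le n$, the meridian $\mu_k$ is not in $\cP_{k+1}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:finite}, assuming Lemma~\ref{lem:survival}]
Let $\phi\colon\pi\to\pi/\cP_{n+1}$ be the projection. Theorem~\ref{thm:cha}(2) gives $\rho(M(K_m\cs L),\phi)=0$. By \eqref{eq:depth} and Lemmas~\ref{lem:nested} and~\ref{lem:survival}, the image of $\pi_1(X_n)$ has order two and the image of $\pi_1(X_n')$ is trivial. Apply Lemmas~\ref{lem:satellite} and~\ref{lem:abelian} to these two exteriors. For some homomorphism $\phi_0$ we obtain
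\[0=\rho(M(K_0\cs L),\phi_0)+\tfrac12\sigma_{mJ}(-1)=\rho(M(K_0\cs L),\phi_0)+2m.\]
By Theorem~\ref{thm:CG}, $2m\le C_{M(K_0\cs L)}$, and this bound does not depend on $m$.
\end{proof}

\subsection{Survival of the meridians}\label{sub:survival}

Suppose that a knot group maps to a PTFA group $\Gamma$ with nontrivial abelian image. The image is then infinite cyclic, generated by the image $t$ of the meridian. The induced $\Gamma$-cover of the exterior is a disjoint union of copies of the infinite cyclic cover. The inclusion of one copy defines the map in the following lemma.

\begin{lemma}\label{lem:isotropic}
Let $W$ be an $(n)$-solution for some knot. Let $\psi\colon\pi_1(W)\to\Gamma$ be a homomorphism to a PTFA group with $\Gamma^{(n)}=1$, and let $\FF$ be $\Q$ or $\Z_2$. Suppose that a knot exterior $X(K)$ is embedded in $\partial W$ and that $\psi(\pi_1(X(K)))$ is nontrivial and abelian. Then $q_\FF$ vanishes on the kernel of $A_\FF(K)\to H_1(W;\FF\Gamma)$.
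\end{lemma}

\begin{proof}
Let $\cK$ be the skew field of fractions of $\FF\Gamma$. Since $\Gamma^{(n)}=1$, the classes $e_j$ of (S2) give classes in $H_2(W;\FF\Gamma)$ with invertible intersection matrix. In particular they are independent in $H_2(W;\cK)=\cK\otimes_{\FF\Gamma}H_2(W;\FF\Gamma)$.

We claim that they form a basis. Compute homology using a finite complex homotopy equivalent to $W$. By Lemma~\ref{lem:strebel}, applied to square submatrices, the rank of each boundary matrix over $\cK$ is at least the rank of its augmentation over $\FF$. Therefore
\[\dim_\cK H_2(W;\cK)\le\dim_\FF H_2(W;\FF)=b_2(W).\]
The equality holds because $H_1(W)$ and $H_2(W)\cong H^2(W,\partial W)$ are torsion-free by (S1). This proves the claim.

Let $x$ be in the kernel, and choose $z$, $z'$ and $d$ as in \eqref{eq:blanchfield}. There are $2$-chains $c$ and $c'$ in the $\Gamma$-cover of $W$, with coefficients in $\FF$, such that $\partial c=z$ and $\partial c'=z'$. Write
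\[\lambda(a,a')=\sum_{g\in\Gamma}(a\cdot ga')\,g\in\FF\Gamma\]
for the equivariant intersection number of chains in general position. It is left linear in $a$. (For general position in a topological $W$, smooth $W$ away from a point \cite[Section~8.2]{FQ90}.)

Since the intersection matrix of the $e_j$ is invertible, we can add a combination of cycles representing them to $c'$ so that $\lambda(e_j,c')=0$ for all $j$. By the claim, $\lambda(w,c')=0$ for every absolute $2$-cycle $w$.

Take $w=\Delta c-d$. To count its intersections with $c'$, attach an exterior collar to $W$ and extend $c'$ across it by $z'\times[0,1]$. The intersections with $d$ are then the intersections of $d$ with the translates of $z'$ in the cover of $X(K)$. Only translates by powers of $t$ lie in the same component as $d$. Hence
\[0=\lambda(w,c')=\Delta\,\lambda(c,c')\pm\sum_{i\in\Z}(d\cdot t^iz')\,t^i.\]
Apply the left $\FF[t^{\pm1}]$-linear projection $\FF\Gamma\to\FF[t^{\pm1}]$ that discards the group elements outside $\langle t\rangle$. It shows that the sum is divisible by $\Delta$ in $\FF[t^{\pm1}]$. By \eqref{eq:blanchfield}, $q_\FF(x)=0$.
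\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:survival}]
Suppose that $\mu_1\in\cP_2$. Then $\mu_1-f\mu_1'=0$ in $H_1(W;\Q[t^{\pm1}])$ for some $f\in\Q[t^{\pm1}]$. Lemma~\ref{lem:isotropic}, applied to $X_0$ and $\Gamma=\pi/\cP_1\cong\Z$, gives $q_\Q(\alpha-f\beta)=0$. This contradicts Lemma~\ref{lem:seed}, so the case $k=1$ holds.

Now assume that $\mu_k\notin\cP_{k+1}$, where $1\le k<n$. The group $\Gamma=\pi/\cP_{k+1}$ is PTFA and $\Gamma^{(n)}=1$. The image of $\pi_1(X_k)$ in $\Gamma$ is nontrivial by assumption. It is abelian because it lies in $\cP_k/\cP_{k+1}$, by \eqref{eq:depth} and Lemma~\ref{lem:nested}.

Let $\FF=\Q$ if $k+1<n$, and $\FF=\Z_2$ if $k+1=n$. In the Alexander module of $X_k$ we have $q_\FF(\mu_{k+1})=q_\FF(\eta)\ne0$ by \eqref{eq:eta}. By Lemma~\ref{lem:isotropic}, the class of $\mu_{k+1}$ is nonzero in $H_1(W;\FF\Gamma)=H_1(\cP_{k+1};\FF)$. This says that $\mu_{k+1}\notin\cP_{k+2}$, which completes the induction.
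\end{proof}

\begin{thebibliography}{CMP21}

\bibitem[Bla57]{Bla57}
R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with applications to knot theory}, Ann. of Math. (2) \textbf{65} (1957), 340--356.

\bibitem[CG85]{CG85}
J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem[Cha14a]{Cha14a}
J.~C. Cha, \emph{Amenable $L^2$-theoretic methods and knot concordance}, Int. Math. Res. Not. (2014), 4768--4803; arXiv:1010.1058.

\bibitem[Cha14b]{Cha14b}
J.~C. Cha, \emph{Symmetric Whitney tower cobordism for bordered $3$-manifolds and links}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3241--3273.

\bibitem[CHL09]{CHL09}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

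\bibitem[CHL11]{CHL11}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{$2$-torsion in the $n$-solvable filtration of the knot concordance group}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 257--290.

\bibitem[CHP17]{CHP17}
T.~D. Cochran, S.~Harvey, and M.~Powell, \emph{Grope metrics on the knot concordance set}, J. Topol. \textbf{10} (2017), 669--699.

\bibitem[CK24]{CK24}
J.~C. Cha and T.~Kim, \emph{Iterated satellite operators on the knot concordance group}, arXiv:2402.04629.

\bibitem[CMP21]{CMP21}
J.~C. Cha, A.~N. Miller, and M.~Powell, \emph{Two-solvable and two-bipolar knots with large four-genera}, Math. Res. Lett. \textbf{28} (2021), 331--382.

\bibitem[CO12]{CO12}
J.~C. Cha and K.~E. Orr, \emph{$L^2$-signatures, homology localization, and amenable groups}, Comm. Pure Appl. Math. \textbf{65} (2012), 790--832.

\bibitem[COT03]{COT03}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

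\bibitem[COT04]{COT04}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[CT07]{CT07}
T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[Dav11]{Dav11}
C.~W. Davis, \emph{Linear independence of knots arising from iterated infection without the use of Tristram--Levine signatures}, arXiv:1108.4477.

\bibitem[FQ90]{FQ90}
M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[Fri05]{Fri05}
S.~Friedl, \emph{$L^2$-eta-invariants and their approximation by unitary eta-invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 327--338.

\bibitem[Hor10]{Hor10}
P.~D. Horn, \emph{The non-triviality of the Grope filtrations of the knot and link concordance groups}, Comment. Math. Helv. \textbf{85} (2010), 751--773.

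\bibitem[Jan15]{Jan15}
H.~J. Jang, \emph{Two-torsion in the grope and solvable filtrations of knots}, arXiv:1502.04436.

\bibitem[Kaw79]{Kaw79}
A.~Kawauchi, \emph{The invertibility problem on amphicheiral excellent knots}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 399--402.

\bibitem[Lit79]{Lit79}
R.~A. Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math., vol. 722, Springer, 1979, 71--84.

\bibitem[Liv99]{Liv99}
C.~Livingston, \emph{Order $2$ algebraically slice knots}, Geom. Topol. Monogr. \textbf{2} (1999), 335--342.

\bibitem[Str74]{Str74}
R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\end{thebibliography}

\end{document}
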